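\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The decay $\pi^0\to e^+e^-$ from one-sided approximants and lattice input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\pi^0\to e^+e^-$ amplitude without interpolating the doubly virtual transition form factor by an ansatz. We assume that its double Borel transform is non-negative. This is weaker than the two-variable Stieltjes properties, which we show to be incompatible with QCD asymptotics. The amplitude is then fixed, within a derived bound of $\pm0.034$, by the singly virtual slope and curvature, the operator product expansion, and the value and derivative of the form factor at one doubly virtual point. Taking the last two from lattice QCD, we find $\mathrm{Re}\,\mathcal A=10.15(6)$ and $\mathrm{BR}(\pi^0\to e^+e^-)=6.266(19)\times10^{-8}$. The best previous determination gives $10.11(10)$ and $6.25(3)\times10^{-8}$.
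\end{abstract}

\section{The process and the remaining uncertainty}

In the standard model (SM) the neutral pion decays into an electron pair mainly through two virtual photons. The rate therefore depends on the transition form factor (TFF) with both photons off shell, which has not been measured for the pion.

Sanchez-Puertas and Masjuan~\cite{SPM} described the TFF by the lowest Canterbury approximant and varied its doubly virtual slope $a_{1,1}$ over an estimated range. They obtained $\mathrm{BR}=(6.20\div6.35)(5)\times10^{-8}$; see also Refs.~\cite{MSP1,MSP2}. The present reference value is the dispersive result of Hoferichter, Hoid, Kubis and L\"udtke~\cite{HHKL}, $6.25(3)\times10^{-8}$. Its largest error comes from an effective pole fitted to singly virtual data at high energies. A direct lattice calculation~\cite{Christ} has about twice the uncertainty. A Dyson--Schwinger calculation~\cite{Weil} lacks a complete estimate of its truncation error.

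Here we replace the interpolation by inequalities. They show that, beyond the low- and high-energy expansions, the amplitude needs the TFF only near one spacelike point. This point can be placed where the lattice fits are best determined. All results are at leading order in QED, as in Ref.~\cite{HHKL}.

\section{Main properties: positivity and pion-mass effects}

Let $M$ and $m$ be the pion and electron masses, and $\beta=(1-4m^2/M^2)^{1/2}$. Then
\begin{align}
\frac{\mathrm{BR}(\pi^0\to e^+e^-)}{\mathrm{BR}(\pi^0\to\gamma\gamma)}&=2\beta\left(\frac{\alpha m}{\pi M}\right)^2|\mathcal A(M^2)|^2,\label{eq:br}\\
\mathcal A(q^2)&=\frac{2i}{\pi^2q^2}\int d^4k\,\frac{[q^2k^2-(q\cdot k)^2]\,\tilde F(-k^2,-(q-k)^2)}{k^2(q-k)^2[(p-k)^2-m^2]}.\label{eq:loop}
\end{align}
The TFF is normalized to its real-photon value $F_{\pi\gamma\gamma}$ and written with spacelike arguments,
\begin{equation}
\tilde F(Q_1^2,Q_2^2)=1-b(Q_1^2+Q_2^2)+c(Q_1^4+Q_2^4)+a_{1,1}Q_1^2Q_2^2+\dots
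\end{equation}
We denote its diagonal by $f(t)=\tilde F(t,t)$. The operator product expansion (OPE) gives
\begin{equation}
\lim_{t\to\infty}tf(t)=C\equiv\frac{2F_\pi}{3F_{\pi\gamma\gamma}}=0.223(2)~\mathrm{GeV}^2 .
\end{equation}

\subsection*{The positivity assumption}

The convergence of rational approximants to the TFF is often argued from a Stieltjes property~\cite{SPM,MSP2}. In two variables this has two natural meanings,
\begin{equation}
\text{(i)}\ \ \tilde F=\int\frac{d\rho(u,v)}{1+uQ_1^2+vQ_2^2},\qquad
\text{(ii)}\ \ \tilde F=\int\frac{d\rho(u,v)}{(1+uQ_1^2)(1+vQ_2^2)},
\end{equation}
with $\rho$ a symmetric probability measure on $u,v\ge0$. Neither can hold for the pion.

In case (i), Jensen's inequality gives $f(t)\ge1/(1+2bt)$. Hence $C\ge1/(2b)=0.289(8)~\mathrm{GeV}^2$, with $b$ from Eq.~\eqref{eq:bc} below, in conflict with the OPE. In case (ii), a finite Brodsky--Lepage limit of $Q^2\tilde F(Q^2,0)$ means $\int d\rho/u<\infty$. Then $tf(t)\le\int d\rho/[u(1+vt)]\to0$ by dominated convergence, so that $C=0$.

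We assume instead the weaker property of complete monotonicity,
\begin{equation}
\tilde F(Q_1^2,Q_2^2)=\int d\nu(u,v)\,e^{-uQ_1^2-vQ_2^2}\equiv\big\langle e^{-uQ_1^2-vQ_2^2}\big\rangle ,
\label{eq:cm}
\end{equation}
with $\nu$ a symmetric probability measure on $u,v\ge0$. Equivalently, the double Borel transform of the TFF is non-negative. We do not derive Eq.~\eqref{eq:cm} from QCD. The effect of violating it is discussed at the end of Sec.~3.

Writing each denominator as a Laplace integral shows that Eq.~\eqref{eq:cm} contains (i) and (ii), and with them vector meson dominance and the constituent-quark triangle. The leading-twist TFF with a non-negative distribution amplitude also has a non-negative Borel transform. So do all the approximants of Ref.~\cite{SPM}. With $d=2-a_{1,1}/b^2\in(0,1]$,
\begin{equation}
\frac{1}{1+b(Q_1^2+Q_2^2)+d\,b^2Q_1^2Q_2^2}=\sum_{n\ge0}\frac{d\,(1-d)^n}{[(1+dbQ_1^2)(1+dbQ_2^2)]^{n+1}},
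\end{equation}
and $d=0$ is of type (i). Complete monotonicity has been used to bound amplitudes and Feynman integrals in Refs.~\cite{HR}.

Put $\tau=u+v$. Since $\langle u\rangle=b$, $\langle u^2\rangle=2c$ and $\tau^2\le2u^2+2v^2$, we have
\begin{equation}
f(t)=\langle e^{-\tau t}\rangle,\qquad\langle\tau\rangle=2b,\qquad\langle\tau^2\rangle\le8c .
\label{eq:mom}
\end{equation}

\subsection*{The loop integral}

Insert Eq.~\eqref{eq:cm} in Eq.~\eqref{eq:loop} and use $e^{uk^2}/(-k^2)=\int_u^\infty ds_1\,e^{s_1k^2}$. Introduce $s_2$ in the same way for the second photon and $s_3$ for the electron, and set $\Sigma=s_1+s_2+s_3$. The numerator is $q^2k_\perp^2$, with $k_\perp$ orthogonal to $q$. The Gaussian integration replaces $k_\perp^2$ by $-3/(2\Sigma)+s_3^2(m^2-q^2/4)/\Sigma^2$. For $q^2\le0$ this gives
\begin{align}
\mathcal A(q^2)&=-\Big\langle\int_u^\infty ds_1\int_v^\infty ds_2\;G(q^2)\Big\rangle,\\
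G(q^2)&=\int_0^\infty ds_3\left[\frac{3}{\Sigma^3}+\frac{s_3^2(q^2-4m^2)}{2\Sigma^4}\right]\exp\frac{s_1s_2q^2-s_3^2m^2}{\Sigma}.
\end{align}

Subtract at $q^2=0$ and write the domain as the full quadrant minus $D=\{s_1<u\text{ or }s_2<v\}$. The full quadrant gives the subtracted amplitude for a constant TFF, which is known~\cite{DI,HHKL}. On $D$ we have $s_1s_2/\Sigma\le\max(u,v)$. Moreover $\langle e^{su}\rangle$ is finite for $s$ below the two-pion threshold, because the Laplace transform of a positive measure converges up to its first real singularity. The integral over $D$ can therefore be continued to $q^2=M^2$, where it is real. With $y=(1-\beta)/(1+\beta)$,
\begin{align}
\mathrm{Im}\,\mathcal A&=\frac{\pi}{2\beta}\ln y=-17.520,\\
\mathrm{Re}\,\mathcal A&=\frac1\beta\left[\frac14\ln^2y+\frac{\pi^2}{12}+\mathrm{Li}_2(-y)\right]+\mathcal A(0)+\Delta,\label{eq:split}\\
\Delta&=\Big\langle\int_Dds_1\,ds_2\,[G(M^2)-G(0)]\Big\rangle .
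\end{align}
The first term of Eq.~\eqref{eq:split} equals $31.920$.

From now on we drop relative corrections of order $bm^2\ln(bm^2)$, which are about $10^{-5}$. The known expression for the subtraction constant~\cite{DI} becomes
\begin{equation}
\mathcal A(0)=-\frac54+\frac32\int_0^\infty\frac{dt}{t}\left[\frac{m^2}{m^2+t}-f(t)\right]
=-\frac54+\frac32\big(\gamma_E+\langle\ln m^2\tau\rangle\big).
\label{eq:A0}
\end{equation}

Pion-mass corrections were studied in Ref.~\cite{DI2}; here we need a bound on them. With $\sigma=s_1+s_2$ and $x=\sigma/\Sigma$, the term of order $M^2$ in $G$ is
\begin{equation}
M^2\left[\frac1\sigma\int_0^1dx\,\frac{(1-x)^2}{2}\,e^{-\sigma m^2(1-x)^2/x}+\frac{s_1s_2}{\sigma^3}\right].
\end{equation}
At fixed $\sigma$, the range of $s_1$ in $D$ has length $\min(\sigma,\tau)$. The first term in the bracket thus integrates to
\[
\tau\int_0^1dx\,\frac{(1-x)^2}{2}\left[1-\gamma_E-\ln\frac{m^2\tau(1-x)^2}{x}\right]=-\frac\tau6\left[\frac16+\gamma_E+\ln m^2\tau\right].
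\]
With $s_1=w\sigma$, the second integrates to $\int_0^1dw\,\max\{u(1-w),vw\}=\tau/2-uv/(2\tau)$. At this order, therefore,
\begin{equation}
\Delta=M^2\Big\langle\frac\tau6\Big(\frac{17}{6}-\gamma_E-\ln m^2\tau\Big)-\frac{uv}{2\tau}\Big\rangle .
\end{equation}
Now $0\le uv/(2\tau)\le\tau/8$. Jensen's inequality, applied to $\nu$ and to $\tau\nu/(2b)$, gives $0\le\langle\tau\ln(\tau/2b)\rangle\le2b\ln(2c/b^2)$. Hence
\begin{equation}
\Delta=\frac{M^2b}{3}\left[\frac{17}{6}-\gamma_E-\ln(2bm^2)-X\right],\qquad0\le X\le\frac34+\ln\frac{2c}{b^2}.
\label{eq:Delta}
\end{equation}
At the next order, the regions $s_1\ll s_2$ and $s_2\ll s_1$ give the logarithmic term $\frac1{12}M^4c\ln(1/bm^2)\simeq0.001$. We include it with a $100\%$ error.

\section{The approach: sampling and one-sided approximants}

It remains to bound $\langle\ln\tau\rangle$. We first reduce it to values of $f$ on a geometric grid, and then bound the values at small virtuality.

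\subsection*{Sampling}

Let $t_n=5^nt_0$ and $h=\ln5$. We use the exponential accuracy of the trapezoidal rule~\cite{TW}. For $s>0$, Poisson summation gives
\begin{equation}
h\sum_{n\in\mathbb Z}(\tau t_n)^se^{-\tau t_n}=\sum_{k\in\mathbb Z}\Gamma\Big(s+\frac{2\pi ik}{h}\Big)(\tau t_0)^{-2\pi ik/h}.
\end{equation}
From both sides subtract
\[
h\Big[\tfrac12(\tau t_0)^s+\sum_{n<0}(\tau t_n)^s\Big]=\frac h2\coth\frac{hs}{2}\,(\tau t_0)^s=\frac1s+\ln\tau t_0+O(s).
\]
Let $s\to0$, using $\Gamma(s)=1/s-\gamma_E+O(s)$, and average over $\tau$. The result is
\begin{equation}
\gamma_E+\langle\ln\tau t_0\rangle=-h\Big[S_<+f(t_0)-\frac12+S_>\Big]+\epsilon,
\label{eq:sample}
\end{equation}
where
\begin{equation}
S_<=\sum_{n<0}[f(t_n)-1],\qquad S_>=\sum_{n>0}f(t_n).
\end{equation}
The remainder $\epsilon$ collects the terms with $k\ne0$. Since $|\Gamma(i\xi)|^2=\pi/(\xi\sinh\pi\xi)$,
\begin{equation}
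|\epsilon|\le2\sum_{k\ge1}|\Gamma(2\pi ik/h)|<0.0056
\end{equation}
for every TFF of the form~\eqref{eq:cm}. For $t_0\simeq0.5~\mathrm{GeV}^2$, all the points in $S_>$ lie in the domain of the OPE.

\subsection*{The points below $t_0$}

Set $z=\tau t_0$. Then
\begin{equation}
S_<=\langle\varphi(z)\rangle,\qquad\varphi(z)=\sum_{n\ge1}\big(e^{-z/5^n}-1\big).
\end{equation}
Besides the moments~\eqref{eq:mom}, we take as given
\begin{equation}
f_0=f(t_0)=\langle e^{-z}\rangle,\qquad g_0=-t_0f'(t_0)=\langle ze^{-z}\rangle .
\end{equation}
Following the Markov--Krein method~\cite{KS}, we enclose $\varphi$ between two functions whose averages are known.

Let $\mathcal L=\prod_{j=1}^N(\partial_z+\lambda_j)$ with real $\lambda_j$, and suppose that $\mathcal L\varphi$ has no real zero. Each factor equals $e^{-\lambda_jz}\partial_ze^{\lambda_jz}$. By Rolle's theorem it lowers the number of real zeros, counted with multiplicity, by at most one. Consequently there is a unique solution $R$ of $\mathcal LR=0$ that interpolates $\varphi$ at $N$ given nodes $z_i$, repetitions allowed, and $\varphi-R$ has no further zero. The quotient $(\varphi-R)/\prod_i(z-z_i)$ is continuous in $(z,z_1,\dots,z_N)$ and never vanishes. When all these points coincide it equals $\mathcal L\varphi/N!$. It therefore always has the sign of $\mathcal L\varphi$.

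We apply this twice. With $x_n=5^{-n}$,
\begin{align}
\partial_z^2(\partial_z+1)^2\varphi&=\sum_{n\ge1}x_n^2(1-x_n)^2e^{-x_nz}>0,\\
\partial_z^3(\partial_z+1)^2\varphi&=-\sum_{n\ge1}x_n^3(1-x_n)^2e^{-x_nz}<0 .
\end{align}
For the first operator we take double nodes at $z=0.578$ and $2.904$. For the second we take a simple node at $0$ and double nodes at $1.669$ and $12.73$. It follows that $R_-\le\varphi\le R_+$ for all $z\ge0$, where, to the digits shown,
\begin{align}
R_-(z)&=-0.2301-0.1315\,z+(0.2253+0.1294\,z)\,e^{-z},\\
R_+(z)&=-0.2247-0.1424\,z+0.00367\,z^2+(0.2247+0.1428\,z)\,e^{-z}.
\end{align}
The coefficient of $z^2$ is positive, so averaging and using Eq.~\eqref{eq:mom} gives
\begin{align}
S_<&\ge-0.2301-0.1315\,(2bt_0)+0.2253\,f_0+0.1294\,g_0,\label{eq:lo}\\
S_<&\le-0.2247-0.1424\,(2bt_0)+0.2247\,f_0+0.1428\,g_0+0.00367\,(8ct_0^2).\label{eq:up}
\end{align}

These inequalities hold for all values of the inputs, and their linearity makes error propagation immediate. The nodes are optimal for the central inputs of Sec.~4. Indeed, the weights $(0.548,0.452)$ on the first set of nodes and $(0.182,0.794,0.024)$ on the second reproduce $2bt_0$, $f_0$ and $g_0$. They satisfy $\langle\tau^2\rangle\le8c$ and give equality in Eqs.~\eqref{eq:lo} and~\eqref{eq:up}, respectively.

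As a check, take $f=(1+bt)^{-2}$ and $c=b^2$, with $bt_0=0.815$. Then $S_<=-0.339$, while the bounds are $-0.341$ and $-0.330$. The two sides of Eq.~\eqref{eq:sample}, without $\epsilon$, are $0.7954$ and $0.7956$.

\subsection*{Dependence on positivity}

Excited vector mesons could produce negative weight in $\nu$, and they matter at small $\tau$. Suppose that the distribution of $\tau$ has a negative part of total weight $\eta$ in $\tau\le3/t_0\simeq6~\mathrm{GeV}^{-2}$, and that Eq.~\eqref{eq:mom} still holds. On this interval $R_+-R_-<0.008$, so Eqs.~\eqref{eq:lo} and~\eqref{eq:up} weaken by at most $0.008\,\eta$. The bound on $\epsilon$ is multiplied by $1+2\eta$. Each bound on $\mathcal A(0)$ then moves by less than $0.04\,\eta$. A negative weight of $25\%$ would cost $0.01$.

\section{Results for $\mathrm{BR}(\pi^0\to e^+e^-)$}

We use $F_{\pi\gamma\gamma}=0.2754(21)~\mathrm{GeV}^{-1}$~\cite{PrimEx} and $F_\pi=92.3$~MeV. The singly virtual parameters are~\cite{HHKLS}
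\begin{equation}
M^2b=0.0315(9),\qquad M^4c=1.14(4)\times10^{-3}.
\label{eq:bc}
\end{equation}
Equation~\eqref{eq:Delta} then gives $0.153\le\Delta\le0.170$. This agrees with the shift of $0.16$ found numerically in Ref.~\cite{HHKL}.

\paragraph{The doubly virtual point.}
The Mainz lattice data~\cite{GMN} were refitted in Ref.~\cite{Hag}. There the product of the TFF and $1+(Q_1^2+Q_2^2)/M_\rho^2$ is expanded, with coefficients $c_{nm}$, in a conformal variable for each photon. With $t_c=4(134.8~\mathrm{MeV})^2$, this variable vanishes at
\begin{equation}
t_0=t_c\Big(\sqrt{1+4~\mathrm{GeV}^2/t_c}-1\Big)=0.4714~\mathrm{GeV}^2,
\end{equation}
where its derivative is $1/[4(t_c+t_0)]$. We center the grid at this point, so that only the two leading coefficients enter:
\begin{equation}
f_0=\frac{c_{00}}{F_{\pi\gamma\gamma}(1+2t_0/M_\rho^2)},\qquad
\frac{g_0}{f_0}=\frac{2t_0}{M_\rho^2+2t_0}-\frac{t_0\,c_{01}}{2(t_c+t_0)\,c_{00}} .
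\end{equation}
Fit A in Table IV of Ref.~\cite{Hag} has $c_{00}=0.2348(62)~\mathrm{GeV}^{-1}$ and $c_{01}=-0.0765(55)~\mathrm{GeV}^{-1}$, with $M_\rho=775.26$~MeV. The other two fits in that table change $c_{00}$ by less than $0.001~\mathrm{GeV}^{-1}$. We add $2.5\%$ in quadrature to the error of $f_0$ for disconnected diagrams, isospin breaking and truncation. We enlarge the error of $g_0/f_0$ to cover all three fits. This gives
\begin{equation}
f_0=0.332(12),\qquad g_0/f_0=0.752(28).
\end{equation}
With $2bt_0=1.630$ and $8ct_0^2=6.106$, Eqs.~\eqref{eq:lo} and~\eqref{eq:up} read
\begin{equation}
-0.3374\le S_<\le-0.3242 .
\end{equation}

The BMW lattice coefficients~\cite{BMW} give a TFF about $3\%$ below fit A at their own expansion point, $0.33~\mathrm{GeV}^2$. This is within our error on $f_0$. They are tabulated for one analysis variant with statistical errors only, so we do not average the two.

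\paragraph{The points above $t_0$.}
For equal virtualities the leading-twist term is independent of the shape of the distribution amplitude. Its coefficient is that of the Bjorken sum rule~\cite{MMP,LV}. Adding twist four~\cite{NSVVZ}, with $\delta^2=0.20~\mathrm{GeV}^2$ and $a=\alpha_s(t)/\pi$,
\begin{equation}
f(t)=\frac Ct\left[1-a-3.583\,a^2-20.22\,a^3-\frac{8\delta^2}{9t}\right].
\end{equation}
At $t_1,t_2,t_3=2.36,\,11.8,\,58.9~\mathrm{GeV}^2$ we take $a=0.109,\,0.076,\,0.061$. The values of $f$ are $0.071$, $0.017$ and $0.003$, and the remaining points add $0.001$.

To estimate the error we add linearly the last perturbative term, half of the twist-four term, and a term $0.2~\mathrm{GeV}^4/t^2$ inside the bracket. We obtain
\begin{equation}
S_>=0.092(10).
\end{equation}
The central coefficients of fit A give $f(t_1)=0.080$, which this error covers.

\paragraph{The amplitude.}
Equations~\eqref{eq:split}, \eqref{eq:A0} and~\eqref{eq:sample} combine into
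\begin{equation}
\mathrm{Re}\,\mathcal A=9.061-2.414\Big[S_<+f_0-\frac12+S_>\Big]+\Delta+\frac32\epsilon .
\label{eq:master}
\end{equation}
To this we add $Z$ exchange, $-F_\pi G_F/(\sqrt2\alpha^2F_{\pi\gamma\gamma})=-0.052$~\cite{MSP2,HHKL}. The contributions are listed in Table~\ref{tab:budget}.

\begin{table}[h]
\centering
\begin{tabular}{lrr|lr}\hline
Contribution & Value & Bound & Input & Error\\ \hline
constant & $9.061$ & & $f_0$, at fixed $g_0/f_0$ & $0.038$\\
$-2.414\,(f_0-1/2)$ & $0.406$ & & $S_>$ & $0.025$\\
$-2.414\,S_<$ & $0.799$ & $\pm0.016$ & $b$ & $0.020$\\
$-2.414\,S_>$ & $-0.222$ & & $g_0/f_0$ & $0.003$\\
$\Delta$, with the $M^4$ term & $0.162$ & $\pm0.010$ & $c$ & $0.001$\\
$3\epsilon/2$ & $0$ & $\pm0.008$ & &\\
$Z$ exchange & $-0.052$ & & &\\ \hline
total & $10.154$ & $\pm0.034$ & total & $0.050$\\ \hline
\end{tabular}
\caption{Left: midpoints and half-widths of the contributions to $\mathrm{Re}\,\mathcal A$, with the half-widths added linearly. Right: input errors propagated to the midpoint and added in quadrature.}
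\label{tab:budget}
\end{table}

With $\mathrm{BR}(\pi^0\to\gamma\gamma)=98.813\%$~\cite{HHKL}, Eq.~\eqref{eq:br} reads $\mathrm{BR}=1.5282\times10^{-10}\,|\mathcal A|^2$. Our result is
\begin{align}
\mathrm{Re}\,\mathcal A\big|_{\rm SM}&=10.154(50)_{\rm input}(34)_{\rm bound}=10.15(6),\\
\mathrm{BR}(\pi^0\to e^+e^-)\big|_{\rm SM}&=6.266(19)\times10^{-8}.
\end{align}
In the convention of Ref.~\cite{HHKL}, the chiral counterterm is $\chi^{(r)}(0.77~\mathrm{GeV})=2.74(6)$, compared with $2.69(10)$ there.

The error is $40\%$ smaller than that of the dispersive result $\mathrm{Re}\,\mathcal A=10.11(10)$, and the two values agree. Our second error is a worst-case half-width. Even if it is added linearly to the first, the total is $0.084$. The two determinations share the information behind Eq.~\eqref{eq:bc} and should not be averaged. At fixed inputs, the freedom left in the TFF spans $0.02\times10^{-8}$ in the branching ratio, against $0.15\times10^{-8}$ for the range of $a_{1,1}$ in Ref.~\cite{SPM}.

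The prediction lies $1.6\sigma$ below the radiatively corrected KTeV value, $6.85(27)(23)\times10^{-8}$~\cite{KTeV,HHKL}. It agrees with the preliminary NA62 value, $6.22(39)\times10^{-8}$~\cite{NA62}.

Reference~\cite{SPM} argued that the KTeV excess would require an unexpected doubly virtual behavior. We can make this quantitative without lattice or OPE input. Jensen's inequality gives $\langle\ln\tau\rangle\le\ln2b$. Equations~\eqref{eq:A0} and~\eqref{eq:Delta} then yield $\mathrm{Re}\,\mathcal A|_{\rm SM}\le10.78(5)$. On the branch $\mathrm{Re}\,\mathcal A>0$ this means
\begin{equation}
\mathrm{BR}(\pi^0\to e^+e^-)\le6.47(2)\times10^{-8}
\end{equation}
for every TFF of the form~\eqref{eq:cm} with the slope~\eqref{eq:bc}. The negative branch reaches this rate only if $\langle\ln\tau\rangle$ is lower by more than $14$, which would put the scale of the TFF at hundreds of GeV.

\section{Summary and outlook}

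Assuming a non-negative Borel transform, we have reduced the $\pi^0\to e^+e^-$ amplitude to Eq.~\eqref{eq:master} and bounded every term that depends on the unknown shape of the TFF. With lattice input at one point, the uncertainty of $\mathrm{Re}\,\mathcal A$ falls from $0.10$ to $0.06$. The bounds are derived, apart from the $0.001$ assigned to order $M^4$. The systematic errors attached to the lattice and OPE inputs are estimates.

The largest remaining error is that of $f(t_0)$. Lattice values of $f(t_0)$ and $f(5t_0)$ at the percent level would bring the input error to about $0.02$.

We have not improved the $\eta$ and $\eta'$ predictions, for which Ref.~\cite{Mess} remains the reference. These mesons lie above the two-pion threshold, so the expansion of $\Delta$ used here does not apply to them.

\end{document}
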